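# The Conforti–Cornuéjols conjecture in degree three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conforti and Cornuéjols conjectured in 1993 that every clutter with the packing property has the max-flow min-cut property. Equivalently, a square-free monomial ideal $I$ with the packing property satisfies $I^{(k)}=I^k$ for all $k$. We prove the conjecture for all ideals generated in degrees at most three, in any number of variables. More precisely, we show that an ideal clutter whose members have at most three elements has the max-flow min-cut property unless its restriction to some six elements is $Q_6$, the clutter of triangles of $K_4$. This also proves the stronger $\tau=2$ conjecture of Cornuéjols, Guenin and Margot for these clutters.

## 1. Introduction

A *clutter* $\mathcal C$ on a finite set $V$ is a family of subsets of $V$, called *members*, none of which contains another. We assume that $\mathcal C\ne\emptyset$ and $\emptyset\notin\mathcal C$. A *cover* is any subset of $V$ that meets every member. We identify subsets and elements of $V$ with their $0/1$ vectors, and write $x(B)=\sum_{e\in B}x_e$. For $x\in\mathbb N^V$ put

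$$\tau(x)=\min\{x(B): B\text{ a cover}\},\qquad 
\nu(x)=\max\{t: u_1+\dots+u_t\le x\text{ for some }u_1,\dots,u_t\in\mathcal C\}.$$

Repeated members are allowed in the definition of $\nu$. Always $\nu(x)\le\tau(x)$.

For disjoint $D,J\subseteq V$, the *minor* $\mathcal C\setminus D/J$ consists of the minimal sets among $\{u\setminus J: u\in\mathcal C,\ u\cap D=\emptyset\}$. We disregard minors equal to $\emptyset$ or $\{\emptyset\}$. The *restriction* to $W\subseteq V$ is the minor $\mathcal C[W]=\{u\in\mathcal C:u\subseteq W\}$. We say that $\mathcal C$

- has the *max-flow min-cut* (MFMC) property if $\nu(x)=\tau(x)$ for all $x\in\mathbb N^V$;
- *packs* if $\nu(\mathbf 1)=\tau(\mathbf 1)$, and has the *packing property* if every minor packs;
- is *ideal* if the polyhedron $\{y\ge0: y(u)\ge1\text{ for all }u\in\mathcal C\}$ is integral.

The MFMC property implies the packing property. By a theorem of Lehman [L] (see [C, Theorem 1.8]), the packing property implies idealness.

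**Conjecture (Conforti–Cornuéjols [CC]).** The packing property implies the MFMC property.

Let $I\subseteq R=K[X_e:e\in V]$ be the edge ideal of $\mathcal C$ over a field $K$. Then $X^x\in I^k$ if and only if $\nu(x)\ge k$, and $X^x$ lies in the symbolic power $I^{(k)}$ if and only if $\tau(x)\ge k$. So the MFMC property says that $I^{(k)}=I^k$ for all $k$. It is also equivalent to the reducedness of the associated graded ring $\operatorname{gr}_I(R)$ [GRV, Theorem 4.6]. In this form the conjecture is the central question of Gitler, Reyes and Villarreal [GRV]. Algebraists call it the *packing problem* [DDGHN].

### Previous results

The conjecture is known for three classical families:

- balanced clutters (Fulkerson, Hoffman and Oppenheim [FHO]);
- binary clutters, in which members and minimal covers have odd intersections (Seymour [S]);
- dyadic clutters, in which those intersections have size at most two (Cornuéjols, Guenin and Margot [CGM]).

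It is also known for several special families, including matroidal ideals [FM], clutters of subspaces over finite fields [AL], and $(n-2)$-uniform clutters on $n$ elements [RS]. See [RS] for a recent list.

In terms of the degrees of the generators, the conjecture was known only up to degree two, where it reduces to bipartite graphs ([SVV], [GRV, Proposition 4.27]). In degree three, Alilooee and Banerjee [AB] proved it for the 3-path ideals of graphs.

Cornuéjols, Guenin and Margot [CGM] proposed a stronger statement, the *$\tau=2$ conjecture*. It says that if an ideal clutter does not pack but all its proper minors do, then $\tau(\mathbf 1)=2$. The basic example of such a clutter is

$$Q_6=\{135,\ 146,\ 236,\ 245\},$$

which is ideal and has $\tau(\mathbf 1)=2$ and $\nu(\mathbf 1)=1$.

### New results

**Theorem 1.** *Let $\mathcal C$ be an ideal clutter whose members have at most three elements. If $\mathcal C$ does not have the MFMC property, then $\mathcal C[W]\cong Q_6$ for some six-element set $W$.*

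This is a counterpart of Seymour's theorem [S] that $Q_6$ is the only obstruction to the MFMC property among binary clutters. It gives the following solution of the packing problem in degree three.

**Theorem 2.** *Let $I$ be a square-free monomial ideal generated in degrees at most three, and let $\mathcal C$ be its clutter. Let $h$ be the largest height of a minimal prime of $I$. The following are equivalent.*

1. *$\mathcal C$ has the packing property.*
2. *$\mathcal C$ has the MFMC property, that is, $I^{(k)}=I^k$ for all $k$.*
3. *$\operatorname{gr}_I(R)$ is reduced.*
4. *$\mathcal C$ is ideal and no restriction of $\mathcal C$ is isomorphic to $Q_6$.*
5. *$\mathcal C$ is ideal and $I^{(2)}=I^2$.*
6. *$I^{(k)}=I^k$ for all $k\le h$.*

We do not settle the conjecture in higher degrees. Theorem 1 is sharp in the size of the members: the clutter $Q_{2,1}$ of [CGM] has members of size four, is ideal and does not pack, while all its proper minors pack.

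### Method

We choose an extremal weight vector $w$ with $\nu(w)<\tau(w)=k$. Its total weight turns out to be $3k$. We then construct $3k+1$ linearly independent vectors in $\mathbb R^{V}\times\mathbb R$. This forces $w=\mathbf 1$, which already proves the Conforti–Cornuéjols conjecture in degree three. The vectors then form a basis, and the resulting rigidity identifies $Q_6$.

The construction takes one packing for each element of a fixed member. It is modelled on Gasparian's proof of the perfect graph theorem [G]. Pairing members with special covers ("mates") is a standard device; see [L, CGM]. The main new ingredient is Lemma 6, which says that $3w$ also fails the max-flow min-cut equality.

## 2. An extremal weight vector

Throughout Sections 2–5, $\mathcal C$ satisfies the hypotheses of Theorem 1 and does not have the MFMC property. Call $x\in\mathbb N^V$ *bad* if $\nu(x)<\tau(x)$.

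Let $W$ be inclusion-minimal among the supports of bad vectors. The covers of $\mathcal C[W]$ are the sets $B\cap W$ with $B$ a cover of $\mathcal C$. Hence, on vectors supported in $W$, the clutters $\mathcal C$ and $\mathcal C[W]$ have the same functions $\tau$ and $\nu$. Minors of ideal clutters are ideal [S]. We may therefore replace $\mathcal C$ by $\mathcal C[W]$ and assume that

> every bad vector has all coordinates positive.

We must prove that $\mathcal C\cong Q_6$.

Choose a bad vector $w$ with as many minimum-weight covers as possible and, subject to this, with $w(V)$ as small as possible. Put $k=\tau(w)$ and $n=|V|$. For a cover $B$ and a member $u$, define

$$\sigma(B)=w(B)-k\ge0,\qquad s_B(u)=|u\cap B|-1\in\{0,1,2\}.$$

We use three terms.

- A cover $T$ is *tight* if $\sigma(T)=0$.
- A member $u$ is a *core member* if $s_T(u)=0$ for every tight cover $T$.
- A cover $B$ is a *mate* of a member $u$ if $s_B(u)\ge\sigma(B)+1$.

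**Lemma 3.** *Let $x\in\mathbb N^V$ and $t\in\mathbb N$ satisfy $x(B)\ge t$ for all covers $B$. Then $\nu(x)\ge t$ in each of the following cases.*

(a) *Some coordinate of $x$ is zero.*

(b) *We have $x(T)=t$ for all tight covers $T$, and either $x(V)<w(V)$ or $x(B)=t$ for some non-tight cover $B$.*

*Proof.* Otherwise $x$ is bad, which is impossible in case (a). In case (b) we have $\tau(x)=t$, and every minimum-weight cover for $w$ is also one for $x$. Either alternative then contradicts the choice of $w$. ∎

**Lemma 4.**

(a) *Every element lies in a tight cover.*

(b) *Every member has a mate, and every non-core member has a tight mate.*

(c) *If $B$ is a mate of a core member $u$, then $\sigma(B)=1$ and $s_B(u)=2$. In particular $|u|=3$ and $u\subseteq B$.*

(d) *Suppose that $x(T)=t$ for all tight covers $T$, and that $\sum_u\lambda_uu\le x$ for real numbers $\lambda_u\ge0$ with sum $t$. Then $\sum_u\lambda_uu=x$, and every $u$ with $\lambda_u>0$ is a core member.*

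*Proof.* (a) If $e$ lies in no tight cover, Lemma 3(b) applies to $x=w-e$ and $t=k$. This gives $\nu(w)\ge k$, a contradiction.

(b) Suppose $u$ has no mate. Then $w-u\ge0$, and
$$(w-u)(B)=k-1+\sigma(B)-s_B(u)\ge k-1$$
for every cover $B$, with equality when $B$ is tight. Lemma 3(b) gives $\nu(w-u)\ge k-1$. So $\nu(w)\ge k$, a contradiction. The second assertion holds by definition.

(c) Since $s_B(u)\ge1$, the cover $B$ is not tight. Hence $2\ge s_B(u)\ge\sigma(B)+1\ge2$.

(d) For a tight cover $T$ we have $t=x(T)\ge\sum_u\lambda_u|u\cap T|\ge t$. So $|u\cap T|=1$ whenever $\lambda_u>0$, and $\sum_u\lambda_uu$ agrees with $x$ on $T$. Now use (a). ∎

The next lemma is the only place where idealness is used.

**Lemma 5.** *We have $w(V)=3k$. The core members span a linear space of dimension less than $3k$. Some core member contains at least two elements of weight one.*

*Proof.* By idealness and linear programming duality, there are $\lambda_u\ge0$ with $\sum\lambda_u=k$ and $\sum\lambda_uu\le w$. By Lemma 4(d), only core members occur, and

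$$w=\sum_u\lambda_uu. \tag{1}$$

Core members have size three, so $n\le w(V)=3k$.

Let $d$ be the dimension of the span of the core members. The tight covers have weight $k$ and their union is $V$, so there are two distinct tight covers $T,T'$. All core members lie in the hyperplane $x(T)=x(T')$. Thus $d\le n-1<3k$.

By Carathéodory's theorem for cones, we may assume that the members occurring in (1) are linearly independent. Evaluating (1) on a tight cover shows that still $\sum\lambda_u=k$. If $B$ is a mate of a core member $u$, then
$$1=\sigma(B)=\sum_z\lambda_zs_B(z)\ge2\lambda_u.$$
So at least $2k$ members occur in (1), and $n\ge d+1\ge2k+1$.

Let $U=\{e:w_e=1\}$. From $3k\ge|U|+2(n-|U|)$ we get $|U|\ge k+2$. Hence $\sum\lambda_u|u\cap U|=|U|>k$, and some core member has $|u\cap U|\ge2$. ∎

## 3. The vector $3w$ is bad

**Lemma 6.** *We have $\nu(3w)<3k$.*

*Proof.* Suppose that $u_1+\dots+u_{3k}\le3w$. By Lemma 4(d), the $u_j$ are core members and equality holds. Choose a mate $B_i$ of each $u_i$, and consider the nonnegative $3k\times3k$ matrix $S=\big(s_{B_i}(u_j)\big)$.

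Its diagonal entries are $2$, and its $i$-th row sums to $3w(B_i)-3k=3$. So $S$ is strictly diagonally dominant, hence nonsingular.

Suppose that $\sum_jc_ju_j=0$. Evaluating on a tight cover gives $\sum_jc_j=0$. Evaluating on the covers $B_i$ then gives $Sc=0$, so $c=0$. Thus the $u_j$ are $3k$ linearly independent core members, contrary to Lemma 5. ∎

**Lemma 7.** *Let $u,z$ be core members, and let $B$ be a mate of $u$ with $s_B(z)=1$. Then $u$ and $z$ have a common mate.*

*Proof.* Suppose not. Put $x=3w-u-z\ge0$ and $t=3k-2$. For every cover $B'$,
$$x(B')-t=3\sigma(B')-s_{B'}(u)-s_{B'}(z).$$
If $\sigma(B')=0$, this is zero. If $\sigma(B')\ge2$, it is positive. If $\sigma(B')=1$, it is negative only when $s_{B'}(u)=s_{B'}(z)=2$, and then $B'$ would be a common mate.

So $x(B')\ge t$ for every cover $B'$. Equality holds for all tight covers, and also for the non-tight cover $B$. Lemma 3(b) gives $\nu(x)\ge3k-2$. Adding $u$ and $z$ gives $\nu(3w)\ge3k$, contrary to Lemma 6. ∎

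## 4. A basis

Let $v=\{a_1,a_2,a_3\}$ be any core member with at least two elements of weight one. For $i=1,2,3$ put
$$x_i=w-v+a_i.$$
This vector is obtained from $w$ by subtracting two elements of $v$, so it is nonnegative and has a zero coordinate. A tight cover contains at most one of these two elements, and every other cover has weight at least $k+1$. Hence $\tau(x_i)\ge k-1$.

By Lemma 3(a), there are a list $\mathcal K_i$ of $k-1$ members and a vector $\ell_i\in\mathbb N^V$ such that

$$x_i=\sum_{u\in\mathcal K_i}u+\ell_i. \tag{2}$$

Since $x_i(V)=3k-2$ and members have size at most three, $\ell_i\ne0$. Evaluating (2) on a cover $B$ gives

$$\sum_{u\in\mathcal K_i}s_B(u)+\ell_i(B)=\sigma(B)+1-|B\cap(v\setminus\{a_i\})|. \tag{3}$$

Every term on the left of (3) is a nonnegative integer. Let $\mathcal M$ be the list formed by $v,\mathcal K_1,\mathcal K_2,\mathcal K_3$. It has $3k-2$ entries.

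**Lemma 8.**

(a) *If $B$ is a mate of $v$, then $s_B$ vanishes on each $\mathcal K_i$, and $\ell_i(B)=0$ for each $i$.*

(b) *If $B$ is a mate of $u\in\mathcal K_i$, then $B\cap v=\{a_i\}$, $\ell_i(B)=0$, and $s_B$ vanishes on the other entries of $\mathcal K_i$. Moreover $\sum_{z\in\mathcal K_j}s_B(z)\le\sigma(B)$ for $j\ne i$.*

(c) *The entries of $\mathcal M$ are distinct.*

(d) *If $B$ is a tight mate of $u\in\mathcal M$, then $s_B$ vanishes on $\mathcal M\setminus\{u\}$.*

(e) *If $B$ is a mate of a core member $u\in\mathcal M$, then $s_B$ vanishes on all other core members in $\mathcal M$.*

(f) *If $T$ is a tight cover with $\ell_i(T)>0$, then $T\cap v=\{a_i\}$, $s_T$ vanishes on $\mathcal M$, $\ell_i(T)=1$, and $\ell_j(T)=0$ for $j\ne i$.*

*Proof.* (a) Here $\sigma(B)=1$ and $v\subseteq B$, so the right side of (3) is zero.

(b) The term $s_B(u)$ in (3) is already at least $\sigma(B)+1$. So all other terms on the left vanish, and $B$ misses $v\setminus\{a_i\}$. Since $B$ is a cover, it contains $a_i$. For $j\ne i$, the right side of (3) with index $j$ is therefore $\sigma(B)$.

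(c) Every member has a mate. By (b) and Lemma 4(c), the intersection of that mate with $v$ determines which of $\{v\},\mathcal K_1,\mathcal K_2,\mathcal K_3$ contains the member. By (b), no member occurs twice in the same $\mathcal K_i$.

(d) Here $u\ne v$. Apply (b) with $\sigma(B)=0$.

(e) For $u=v$ this is (a). Let $u\in\mathcal K_i$. By (b), it remains to consider a core member $z\in\mathcal K_j$ with $j\ne i$, and for such a member $s_B(z)\le1$. If $s_B(z)=1$, then Lemma 7 gives a common mate $B'$ of $u$ and $z$. By (b), $B'\cap v$ would equal both $\{a_i\}$ and $\{a_j\}$, which is impossible.

(f) For the index $i$, the left side of (3) is at least one and the right side is at most one. Hence $T\cap v=\{a_i\}$, $\ell_i(T)=1$, and $s_T$ vanishes on $\mathcal K_i$. For the other two indices the right side of (3) is zero. ∎

For a cover $B$, define the linear form $f_B(x,t)=x(B)-t$ on $\mathbb R^V\times\mathbb R$. Thus $f_B(u,1)=s_B(u)$, and $f_B$ determines $B$. Using Lemma 4(a), fix tight covers $T_1,T_2,T_3$ with $\ell_i(T_i)>0$.

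**Proposition 9.** *We have $w=\mathbf 1$ and $n=3k$. The vectors*
$$(u,1)\quad(u\in\mathcal M),\qquad(\ell_i,0)\quad(i=1,2,3) \tag{4}$$
*form a basis of $\mathbb R^V\times\mathbb R$.*

*Proof.* Suppose that $\sum_{u\in\mathcal M}c_u(u,1)+\sum_id_i(\ell_i,0)=0$. We eliminate the coefficients in three steps.

1. Apply $f_{T_i}$. Lemma 8(f) gives $d_i=0$ for each $i$.
2. For a non-core member $u\in\mathcal M$, apply $f_B$ with $B$ a tight mate of $u$. Lemma 8(d) gives $c_u=0$.
3. For a core member $u\in\mathcal M$, apply $f_B$ with $B$ a mate of $u$. Lemma 8(e) gives $2c_u=0$.

So the $3k+1$ vectors (4) are linearly independent, and $n\ge3k$. But $w\ge\mathbf 1$ and $w(V)=3k$. Hence $w=\mathbf 1$ and $n=3k$, and (4) is a basis. ∎

## 5. The clutter is $Q_6$

Since $w=\mathbf 1$, the construction of Section 4 now applies to **every** core member $v$.

**Lemma 10.** *For every core member $v$, with the notation of Section 4, the following hold.*

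(a) *The member $v$ has exactly one mate, which we denote by $B_v$.*

(b) *For every core member $z$, we have $s_{B_v}(z)\in\{0,2\}$.*

(c) *Every core member belongs to $\mathcal M$.*

(d) *Each $\ell_i$ is the unit vector of an element $b_i\notin B_v$, and $T_i$ is the only tight cover containing $b_i$.*

(e) *The covers $T_1,T_2,T_3$ partition $V$.*

*Proof.* (a) If $B$ is a mate of $v$, then $f_B(v,1)=2$. By Lemma 8(a), $f_B$ vanishes on the rest of the basis (4). This determines $f_B$, and hence $B$.

(b) If $s_{B_v}(z)=1$, then $v$ and $z$ have a common mate by Lemma 7. By (a) this mate is $B_v$. But then $s_{B_v}(z)=2$, a contradiction.

(c) Let $z$ be a core member, and write
$$(z,1)=\sum_{u\in\mathcal M}c_u(u,1)+\sum_id_i(\ell_i,0).$$
We have $f_T(z,1)=0$ for every tight cover $T$. So steps 1 and 2 in the proof of Proposition 9 again give $d_i=0$, and $c_u=0$ for non-core $u$. Step 3 gives $2c_u=s_{B_u}(z)$ for core $u$. By (b), applied to $u$, it follows that $c_u\in\{0,1\}$. The last coordinate gives $\sum c_u=1$. Hence $z\in\mathcal M$.

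(d) If $T$ is tight and $\ell_i(T)>0$, then Lemma 8(f) determines $f_T$ on the basis, so $T=T_i$. Every element lies in a tight cover, so the support of $\ell_i$ is contained in $T_i$. Since $\ell_i(T_i)=1$, the vector $\ell_i$ is a unit vector. Its element $b_i$ lies outside $B_v$ by Lemma 8(a).

(e) By (2) and (d), the sizes of the $k-1$ members in $\mathcal K_i$ sum to $3k-3$. So all members in $\mathcal M$ have size three. The linear form $x(V)-3t$ therefore takes the value $0$ on each vector $(u,1)$ in (4), and the value $1$ on each $(\ell_i,0)$. By Lemma 8(f), so does $f_{T_1}+f_{T_2}+f_{T_3}$. The two forms are equal, which says that $T_1+T_2+T_3=\mathbf 1$. ∎

Call an element *private* if it lies in exactly one tight cover. Each $T_i$ contains a private element, so it occurs in every partition of $V$ into tight covers. Thus the partition in Lemma 10(e) does not depend on $v$.

**Lemma 11.** *Each part $T$ of this partition consists of exactly two elements, both private.*

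*Proof.* Let $A\ne\emptyset$ be the set of private elements of $T$. Given a core member $v$, number its elements so that $v\cap T=\{a_1\}$. Then $T_1=T$ by Lemma 8(f), and Lemma 10(d) gives

$$b_1\in A\setminus B_v. \tag{5}$$

By (1), every element lies in a core member. Choose $v$ containing an element of $A$. Since $v\subseteq B_v$, (5) shows that $|A|\ge2$.

Let $\alpha,\beta\in A$ be distinct. The vector $\mathbf 1+\alpha-\beta$ has a zero coordinate. It gives weight $k$ to every tight cover, and weight at least $k$ to every other cover. By Lemmas 3(a) and 4(d), it is the sum of a list $\mathcal L_{\alpha\beta}$ of $k$ core members. For every core member $u$, evaluation on $B_u$ gives

$$\sum_{z\in\mathcal L_{\alpha\beta}}s_{B_u}(z)=1+|B_u\cap\{\alpha\}|-|B_u\cap\{\beta\}|. \tag{6}$$

The left side is even by Lemma 10(b). So $B_u$ contains exactly one of $\alpha,\beta$. This cannot hold for all three pairs in a three-element set. Hence $A=\{\alpha,\beta\}$.

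If $u\in\mathcal L_{\alpha\beta}$, the left side of (6) is at least two, so $B_u\cap A=\{\alpha\}$. Likewise $B_u\cap A=\{\beta\}$ for $u\in\mathcal L_{\beta\alpha}$.

Suppose that there is an element $\gamma\in T\setminus A$. It lies in some $v\in\mathcal L_{\alpha\beta}$ and in some $u\in\mathcal L_{\beta\alpha}$. Then
$$B_v\cap A=\{\alpha\},\qquad B_u\cap A=\{\beta\},$$
so $u\ne v$. Apply Section 4 to $v$, with $a_1=\gamma$. By (5), $b_1=\beta$. By Lemma 10(c), $u\in\mathcal K_i$ for some $i$.

Since $\gamma\in u\subseteq B_u$, Lemma 8(b) forces $i=1$. It then gives $\ell_1(B_u)=0$, that is, $\beta\notin B_u$. This is a contradiction, so $T=A$. ∎

**Proof of Theorem 1.** By Lemma 11, $k=2$ and $n=6$, and the only tight covers are three disjoint pairs. Every member meets all three pairs and has at most three elements. So every member is a core member, and can be regarded as a vertex of the cube $\{0,1\}^3$.

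By Lemma 10(c), $\mathcal C=\mathcal M$ has $3k-2=4$ members. For each member $v$, the cover $B_v$ contains $v$ and has $k+1=3$ elements, so $B_v=v$. By Lemma 10(b), two distinct members therefore share exactly one element.

Thus $\mathcal C$ consists of four vertices of the cube at pairwise Hamming distance two. They form one parity class of the cube, so $\mathcal C\cong Q_6$. ∎

## 6. Consequences

**Proof of Theorem 2.** The equivalence of 2 and 3 is known; see [GRV, Theorem 4.6]. We first prove $2\Rightarrow6\Rightarrow1\Rightarrow4\Rightarrow2$.

The implication $2\Rightarrow6$ is trivial.

For $6\Rightarrow1$, let $\mathcal C'=\mathcal C\setminus D/J$ be a minor with covering number $t$. Since $\emptyset\notin\mathcal C'$, the set $V\setminus J$ contains a minimal cover $B$ of $\mathcal C$. The set $B\setminus D$ covers $\mathcal C'$, so $t\le|B|\le h$. Define $x$ to be $0$ on $D$, $t$ on $J$, and $1$ elsewhere. Then $\tau(x)\ge t$, and $I^{(t)}=I^t$ gives $\nu(x)\ge t$. So $\mathcal C$ has $t$ members that avoid $D$ and are pairwise disjoint outside $J$. Hence $\mathcal C'$ packs.

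The implication $1\Rightarrow4$ follows from Lehman's theorem and the fact that $Q_6$ does not pack. The implication $4\Rightarrow2$ is Theorem 1.

Finally, 2 and 4 together imply 5. If $\mathcal C[W]\cong Q_6$, then $\prod_{e\in W}X_e\in I^{(2)}\setminus I^2$, so 5 implies 4. ∎

**Corollary 12.** *Among clutters whose members have at most three elements, $Q_6$ is the only ideal clutter that does not pack but whose proper minors all pack. In particular, the $\tau=2$ conjecture holds for these clutters.*

*Proof.* By Theorem 1, such a clutter has a restriction isomorphic to $Q_6$. This restriction does not pack, so it is the whole clutter. ∎

**Corollary 13.** *Let $I$ be a square-free monomial ideal generated in degrees at most three, with clutter $\mathcal C$.*

(a) *If $\mathcal C$ is ideal, then the Rees algebra $R[It]$ is normal if and only if $I^2$ is integrally closed.*

(b) *If $\mathcal C$ has the packing property, then $R[It]$ is normal. If moreover all generators have degree three, then the matrix with columns $(u,1)$, $u\in\mathcal C$, has all its nonzero invariant factors equal to $1$.*

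*Proof.* For an ideal clutter, $I^{(k)}$ is the integral closure of $I^k$ for all $k$ [GRV, Proposition 3.13]. So (a) is the equivalence of 2 and 5 in Theorem 2, and the first assertion of (b) follows from $1\Rightarrow2$. The last assertion holds whenever $I$ is generated in one degree and $\operatorname{gr}_I(R)$ is reduced [GRV, Corollary 4.22]. ∎

Part (b) proves Conjectures 4.19 and 4.23 of [GRV] in degree three.

**Corollary 14.** *Let $G$ be a simple graph containing a triangle.*

(a) *The clutter of edge sets of triangles of $G$ has the MFMC property if and only if it is ideal and $G$ has no $K_4$ subgraph.*

(b) *The clutter of vertex sets of triangles of $G$ has the MFMC property if and only if it is ideal.*

*Proof.* We use the equivalence of 2 and 4 in Theorem 2.

(a) The six edges of a $K_4$ give a restriction isomorphic to $Q_6$. Conversely, such a restriction contains two triangles $abc$ and $abd$, and a third triangle that shares an edge other than $ab$ with each of them. The third triangle is $acd$ or $bcd$, so $a,b,c,d$ span a $K_4$.

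(b) If the four triples of $Q_6$ are vertex sets of triangles, then all twelve edges between the pairs $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ are present. These six vertices then span at least eight triangles. So no restriction is isomorphic to $Q_6$. ∎
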